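\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{statement}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Fl{{\mathrm{Fl}}}

\begin{document}

\title{Path matrices on the cylinder: odd minors are not enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The path matrices of planar networks are exactly the matrices with
nonnegative minors.  On a cylinder the minors of odd size remain
nonnegative, and Whiting showed that in maximal rank three this
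condition is also sufficient.  We prove that it is insufficient in
every higher rank, and that it cannot be repaired by any conditions on
submatrices of bounded size.  For cyclic band matrices we determine
exactly which ones come from a network.

We also find an obstruction which survives multiplication.  For large
$n$ there is an open set of $n \times n$ matrices with positive odd
minors, no power of which is a limit of path matrices.  These matrices
are built from a Pl\"ucker-nonnegative flag which networks on the
cylinder cannot approach.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We call a real matrix {\it cyclically nonnegative} if its minors of
odd size are nonnegative.

\subsection{Planar networks}
Draw a weighted acyclic directed graph in a rectangle, with sources on
one side and sinks on the opposite side.  Its {\it path matrix} records
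the total weight of the paths from each source to each sink.

\begin{theorem}[Lindstr\"om \cite{Li}, Brenti \cite{Br}]\label{T:planar}
A real matrix is the path matrix of a planar network with nonnegative
weights if and only if it is totally nonnegative, that is, has no
negative minor.
\end{theorem}

The ``if'' direction goes back to the factorization into bidiagonal
matrices found by Whitney \cite{Wh} and Loewner \cite{Lo}.  Postnikov
\cite{Po} extended the theorem to arbitrary directed networks in a
disk.

\subsection{From the rectangle to the cylinder}
Now put the sources on one end of a cylinder and the sinks on the
other.  A family of disjoint paths may rotate the sinks against the
sources.  A rotation of an odd number of points is an even permutation,
so the path matrix is cyclically nonnegative.  This class of matrices
has a long history of its own.  It arises in the study of linear maps
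which do not increase the number of sign changes around a circle
\cite{SW,MSW,K}, and more recently in dynamical systems \cite{BSZM}.

If the winding of each path is recorded in a formal variable, as in
\cite{GSV,LP}, then Theorem \ref{T:planar} has an exact analogue, due
to Lam and Pylyavskyy \cite{LP} and extended by Angarone \cite{An}.
For the ordinary real path matrix, which forgets the winding, much less
is known.  Whiting treated the matrices of maximal rank two and three.

\begin{theorem}[Whiting \cite{W}]\label{T:W}
A $3 \times n$ matrix of rank three comes from a network on a cylinder
if and only if it is cyclically nonnegative.
\end{theorem}

To our knowledge it has been open whether this description persists in
higher rank.  We show that it does not, for two different reasons.  In
what follows ``path matrix'' always refers to the cylinder.

\subsection{Minimal obstructions}
Our first result (Theorem \ref{T:minimal} and Corollary \ref{C:sizes})
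shows that the rank in Theorem \ref{T:W} cannot be raised.

\begin{statement}[Minimal obstructions]
For every $n \geq 4$ there is an invertible cyclically nonnegative
$n \times n$ matrix which is not a limit of path matrices, although all
of its proper submatrices are path matrices.
\end{statement}

We deduce this from an exact criterion for cyclic band matrices
(Theorem \ref{T:band}).  The matrices we use are circulants attached to
a quadratic with non-real zeroes, and their positivity up to a given
order is a classical observation of Schoenberg \cite{Sch}.  The new
point is that the zero entries of a band matrix determine the winding
of the paths in any network for it, and do so in a way which is stable
under limits.  No rotational symmetry of the network is assumed.

\subsection{Powers}
A band fills the whole matrix after a few multiplications.  One might
therefore hope that the converse holds for high powers of a matrix.
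Our second result (Theorem \ref{T:powers}) rules this out.

\begin{statement}[Obstructions stable under multiplication]
Let $n \geq 133$.  There is a nonempty open set of invertible
$n \times n$ matrices $A$, with all odd minors positive, such that $AB$
is not a limit of path matrices for any invertible cyclically
nonnegative $B$.  In particular, none of $A, A^2, A^3, \ldots$ is a
path matrix.
\end{statement}

\subsection{Flags}
The obstruction behind this theorem lives in the variety of flags
$V_1 \subset V_3 \subset V_5 \subset \cdots$ of odd-dimensional
subspaces of $\R^n$.  Bloch and Karp \cite{BK} compared two notions of
nonnegativity for partial flags.  For flags of odd-dimensional
subspaces, nonnegativity of the Pl\"ucker coordinates is invariant
under cyclic shifts, while Lusztig's notion in general is not.  Flags
spanned by the initial columns of invertible path matrices, which we
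call {\it cylindric}, give a cyclically invariant enlargement of
Lusztig's notion.  We show (Theorem \ref{T:flags}) that this
enlargement is still too small.

\begin{statement}[Cylindric flags]
For $n \geq 133$, the cylindric flags are not dense among the flags of
odd-dimensional subspaces with nonnegative Pl\"ucker coordinates.
\end{statement}

We have not tried to optimize the bound $133$.  We also do not obtain
an intrinsic description of all path matrices: our positive criterion
covers band matrices only.  Some questions which remain are listed in
Section \ref{sec:prob}.

\section{Networks and lifts}\label{sec:networks}

\subsection{Path matrices}
A {\it cylindric network} is a finite acyclic directed graph embedded
in $S^1 \times [0,1]$, with nonnegative weights on the edges.  It meets
$S^1 \times \{0\}$ in $m$ sources and $S^1 \times \{1\}$ in $n$ sinks,
both numbered in the positive direction of $S^1$.  The weight of a path
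is the product of the weights of its edges.  The {\it path matrix}
$A = (a_{ij})$ has as its $(i,j)$ entry the sum of the weights of all
paths from source $i$ to sink $j$.

Path matrices are closed under four operations.  We may take
submatrices (delete sources or sinks), products (stack two cylinders),
transposes (reverse all edges), and cyclic shifts of the rows or of the
columns (renumber).  Path matrices are cyclically nonnegative, by the
argument recalled in the introduction; see
\cite[Theorem 3.5 and Corollary 3.6]{LP}.

From now on $n \geq 3$, and the rows and columns of an $n \times n$
matrix are indexed by $\Z/n\Z$, with representatives $1,\ldots,n$.  We
write $[k] = \{1,\ldots,k\}$, and $\Delta_{I,J}(A)$ for the minor of
$A$ in rows $I$ and columns $J$.

\subsection{Lifts}
A {\it lift} of an $n \times n$ matrix $A$ is a totally nonnegative
matrix $X = (x_{ij})_{i,j \in \Z}$ such that
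$$
x_{i+n,j+n} = x_{ij} \qquad \text{and} \qquad
a_{ij} = \sum_{k \in \Z} x_{i,j+kn}
$$
for all $i$ and $j$.  The lift is {\it finite} if only finitely many of
its diagonals are nonzero.  In that case we let $X(t)$ be the
$n \times n$ matrix with entries $\sum_k x_{i,j+kn}t^k$, so that
$X(1) = A$.

Counting paths in the universal cover of the cylinder gives the
following.

\begin{proposition}[{\cite[Theorem 3.2]{LP}}]\label{P:lift}
Every $n \times n$ path matrix has a finite lift.
\end{proposition}

A matrix may have many lifts, and this is the difficulty in deciding
whether it has one.

\subsection{Generators}
Let $E_{ij}$ denote the matrix units, and let $Z = \sum_i E_{i,i+1}$ be
the cyclic shift.  The {\it elementary matrices} are
$$
e_i(s) = 1 + sE_{i,i+1}, \qquad f_i(s) = 1 + sE_{i+1,i}
\qquad (i \in \Z/n\Z,\ s \geq 0).
$$
Borrowing a term from \cite{LP}, we call
$$
M = \sum_i (u_i E_{ii} + v_i E_{i,i+1})
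\qquad (\text{all } u_i, v_i > 0)
$$
a {\it whirl}.  If one of the $v_i$ is replaced by zero, the result is
a product of a positive diagonal matrix and elementary matrices.  For
instance,
\begin{equation}\label{E:degenerate}
1 + \sum_{i \neq n-1} v_i E_{i,i+1}
= e_{n-2}(v_{n-2}) \cdots e_1(v_1)\, e_n(v_n).
\end{equation}
Positive diagonal matrices, the shifts $Z^{\pm 1}$, elementary matrices
and whirls are all path matrices, of networks in which each edge joins
a source to a sink.

We need the following factorization theorem.  It is obtained by
applying \cite[Theorems 4.2 and 5.5]{LP} to $X$ and then setting
$t = 1$.

\begin{theorem}[Lam--Pylyavskyy]\label{T:factor}
Suppose that $A$ has a finite lift $X$ for which $\det X(t)$ is not
identically zero.  Then $A$ is a product of positive diagonal matrices,
shifts $Z^{\pm 1}$, elementary matrices and whirls.  In particular, $A$
is a path matrix.
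\end{theorem}

By Proposition \ref{P:lift}, the theorem applies to every invertible
path matrix.

\section{Band matrices}\label{sec:band}

\subsection{Rows of a lift}
We first show that a row of a lift cannot have a deep valley.

\begin{lemma}\label{L:valley}
Let $X$ be a lift of a matrix whose column sums lie in $[c,C]$, where
$c > 0$.  Put $\kappa = c/(2C)$.  Then for all $i$ and all
$j < l < j'$ we have
$$
x_{il} \geq \kappa \min(x_{ij}, x_{ij'}).
$$
\end{lemma}

\begin{proof}
By periodicity, the column sums of $X$ are the column sums of the
matrix it lifts.  Nonnegativity of the $2 \times 2$ minors gives
$$
x_{ij}x_{hl} \leq x_{il}x_{hj} \quad (h \leq i), \qquad\qquad
x_{ij'}x_{hl} \leq x_{il}x_{hj'} \quad (h > i).
$$
Summing over all $h \in \Z$, we obtain
$c \min(x_{ij},x_{ij'}) \leq 2C x_{il}$.
\end{proof}

\subsection{The criterion}
Let $0 \leq w \leq n-2$.  We say that an $n \times n$ matrix $A$ is a
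{\it band matrix} of width $w$ if $a_{ij} > 0$ when $j - i$ is
congruent to one of $0,1,\ldots,w$, and $a_{ij} = 0$ otherwise.  Thus
at least one cyclic diagonal of $A$ vanishes.  A band in any other
position can be moved to this one by a shift of the columns.  The
{\it unrolling} of $A$ is the $\Z \times \Z$ matrix $\hat A$ with
$$
\hat a_{ij} = \begin{cases} a_{ij} & \mbox{if $0 \leq j-i \leq w$,} \\
0 & \mbox{otherwise.} \end{cases}
$$

\begin{theorem}\label{T:band}
For a band matrix $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is a path matrix;
\item $A$ is a limit of matrices which have lifts;
\item $\hat A$ is totally nonnegative.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{P:lift} shows that (1) implies (2).  If (3) holds,
then $\hat A$ is a finite lift of $A$, and the polynomial
$\det \hat A(t)$ has constant term $\prod_i a_{ii} > 0$.  So (3)
implies (1) by Theorem \ref{T:factor}.

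Assume (2).  Let $A^{(r)} \to A$, and let $X^{(r)}$ be a lift of
$A^{(r)}$.  The column sums of $A$ are positive.  After dropping
finitely many $r$, we may therefore apply Lemma \ref{L:valley} to all
the $X^{(r)}$ with a single constant $\kappa \in (0,1)$.  To lighten
the notation we write $x_{ij}$ for the entries of $X^{(r)}$.

Fix a row $i$.  Call the set $W_k = \{i+kn, \ldots, i+kn+w\}$ its
$k$-th {\it window}, and call an integer a {\it gap} if it lies in no
window.  Since $w \leq n-2$, there is a gap between any two consecutive
windows.  The sum of the $x_{il}$ over all gaps $l$ is a sum of entries
of $A^{(r)}$ outside the band.  It is thus at most $\varepsilon_r$,
where $\varepsilon_r \to 0$ does not depend on $i$.

The row is summable, so it has a largest entry $x_{ij^*}$.  Define
$k_i$, which depends on $r$, by
$$
i + k_i n \leq j^* < i + (k_i+1)n.
$$
We make these choices periodically, so that $k_{i+n} = k_i$.  For
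$k \neq k_i$ consider the gap
$$
l_k = \begin{cases} i + kn - 1 & \mbox{if $k > k_i$,} \\
i + kn + w + 1 & \mbox{if $k < k_i$.} \end{cases}
$$
These gaps are distinct.  If $j \in W_k$, then $l_k$ either equals
$j^*$ or lies strictly between $j$ and $j^*$.  In both cases
$x_{ij} \leq x_{i,l_k}/\kappa$, by the choice of $j^*$ and Lemma
\ref{L:valley}.  Summing, we get
$$
\sum_{j \notin W_{k_i}} x_{ij} \leq (1 + n/\kappa)\,\varepsilon_r.
$$
The window $W_{k_i}$ meets each residue class modulo $n$ at most once.
It follows that
\begin{equation}\label{E:converge}
\sup_{i,j \in \Z} \, |x_{i,j+k_in} - \hat a_{ij}| \longrightarrow 0
\qquad \text{as } r \to \infty.
\end{equation}

We claim that $k_i \leq k_{i+1}$ for all $i$, once $r$ is large.
Suppose that $k_{i+1} < k_i$, and put $j = i+1+k_{i+1}n$ and
$j' = i + k_in$, so that $j < j'$.  By \eqref{E:converge}, the entry
$x_{ij}$ is close to $0$, the entry $x_{i+1,j'}$ is bounded, and the
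entries $x_{ij'}$ and $x_{i+1,j}$ are close to $a_{ii} > 0$ and
$a_{i+1,i+1} > 0$.  For large $r$ the minor in rows $i,i+1$ and columns
$j,j'$ is then negative, which is impossible.

A periodic weakly increasing sequence is constant.  So for large $r$
all the $k_i$ are equal, and \eqref{E:converge} exhibits $\hat A$ as an
entrywise limit of column translates of the $X^{(r)}$.  These are
totally nonnegative, and hence so is $\hat A$.
\end{proof}

\begin{corollary}\label{C:circulant}
Let $p(z)$ be a polynomial of degree at most $n-2$ with positive
coefficients.  If all zeroes of $p$ are real, then the circulant $p(Z)$
is a path matrix.  Otherwise $p(Z)$ is not a limit of path matrices.
\end{corollary}

\begin{proof}
The unrolling of $p(Z)$ is the Toeplitz matrix of the coefficients of
$p$.  By the theorem of Aissen, Schoenberg and Whitney \cite{ASW}, it
is totally nonnegative exactly when all zeroes of $p$ are real.  Now
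apply Theorem \ref{T:band} and Proposition \ref{P:lift}.
\end{proof}

\subsection{Minimal obstructions}

\begin{theorem}\label{T:minimal}
Let $n \geq 4$ and $0 < \theta < \pi/n$, and put
$$
T = 1 + 2\cos\theta \, Z + Z^2.
$$
Then $T$ is invertible and cyclically nonnegative, and all proper
submatrices of $T$ are path matrices.  The matrix $T$ itself is not a
limit of path matrices.
\end{theorem}

\begin{proof}
The zeroes of $1 + 2z\cos\theta + z^2$ are $-e^{\pm i\theta}$, so the
last statement follows from Corollary \ref{C:circulant}.  Taking the
product of the eigenvalues, we find
$$
\det T = \prod_{\omega^n = 1}(\omega + e^{i\theta})(\omega + e^{-i\theta})
= \left|1 - (-e^{i\theta})^n\right|^2,
$$
which is positive because $0 < n\theta < \pi$.

Next we realize the first $n-1$ rows of $T$.  Put
$\sigma_j = \sin j\theta$, so that $\sigma_0 = 0$ and
$\sigma_1,\ldots,\sigma_n > 0$.  Let $B_1$ and $B_2$ be the bidiagonal
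matrices of sizes $(n-1) \times n$ and $n \times (n+1)$ with diagonal
entries $1$ and
$$
(B_1)_{j,j+1} = \frac{\sigma_{j+1}}{\sigma_j}, \qquad
(B_2)_{j,j+1} = \frac{\sigma_{j-1}}{\sigma_j}.
$$
Since $\sigma_{j+1} + \sigma_{j-1} = 2\sigma_j\cos\theta$, the $j$-th
row of $B_1B_2$ has entries $1, 2\cos\theta, 1$ in columns
$j, j+1, j+2$, and zeroes elsewhere.  The product $B_1B_2$ is realized
by a planar network with two layers of edges.  Wrap this network around
the cylinder, and identify its last sink with its first.  The path
matrix of the result is $T$ with its last row removed.

By cyclic symmetry, removing any one row of $T$ leaves a path matrix.
The transpose of $T$ is $TZ^{-2}$, so the same is true for columns.
Hence every proper submatrix of $T$ is a path matrix.  In particular
the odd minors of size less than $n$ are nonnegative, and we have seen
that $\det T > 0$.
\end{proof}

\begin{example}
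Take $n = 4$ and $\cos\theta = 3/4$.  Then
$$
2T = \begin{pmatrix} 2&3&2&0 \\ 0&2&3&2 \\ 2&0&2&3 \\ 3&2&0&2
\end{pmatrix}.
$$
Each $3 \times 3$ minor of this matrix equals $3$, $18$ or $24$.  The
minor of its unrolling in rows $1,2,3,4$ and columns $2,3,4,5$ is
$$
\det \begin{pmatrix} 3&2&0&0 \\ 2&3&2&0 \\ 0&2&3&2 \\ 0&0&2&3
\end{pmatrix} = -11.
$$
\end{example}

Here and in Section \ref{sec:powers} we use the classical fact
\cite{K} that for $0 < q < 1$ all minors of the square matrix
$G_q = (q^{(i-j)^2})$ are positive.  As $q \to 0$, this matrix tends to
the identity.

\begin{corollary}\label{C:sizes}
For all $m,n \geq 4$ there is a nonempty open set of $m \times n$
matrices of maximal rank, with all odd minors positive, which contains
no path matrix.
\end{corollary}

\begin{proof}
Take $T$ of size $\min(m,n)$, and pad it with zero rows or columns to
an $m \times n$ matrix $T'$.  Then $T'$ is not a limit of path
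matrices, because its submatrix $T$ is not.  Multiply $T'$ on both
sides by matrices $G_q$ of the appropriate sizes.  By the Cauchy--Binet
formula, all odd minors become positive.  For small $q$ the product
still lies outside the closure of the set of path matrices.  All the
required properties are open conditions.
\end{proof}

\section{Cylindric flags}\label{sec:flags}

\subsection{Odd flags}
Let $V \subset \R^n$ be the column span of an $n \times k$ matrix of
rank $k$.  The maximal minors $\Delta_I(V)$ of this matrix are the
Pl\"ucker coordinates of $V$; they are defined up to a common factor.
We call $V$ {\it nonnegative} (resp.~{\it positive}) if the factor can
be chosen to make all of them nonnegative (resp.~positive).

An {\it odd flag} is a chain $F = (V_1 \subset V_3 \subset \cdots)$
with one subspace $V_k \subset \R^n$ of each odd dimension $k < n$.
The odd flags form a compact manifold $\Fl$.  We let $\Fl_{\geq 0}$ be
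the subset on which every $V_k$ is nonnegative.  For $|I| = k$ odd we
write $\Delta_I(F) = \Delta_I(V_k)$.  In a neighborhood of
$\Fl_{\geq 0}$ we normalize by
\begin{equation}\label{E:normalize}
\sum_{|I| = k} \Delta_I(F) = 1,
\end{equation}
so that each $\Delta_I$ becomes a smooth function there.

When $k$ is odd, the shift $Z$ permutes the Pl\"ucker coordinates
without changing their signs.  For the same reason the following
formulas hold for all $i \in \Z/n\Z$, including $i = n$.  Before
normalization,
\begin{equation}\label{E:action}
\begin{aligned}
\Delta_I(e_i(s)F) &= \Delta_I(F) + s\,\Delta_{I \setminus \{i\} \cup \{i+1\}}(F)
&& \text{if } i \in I,\ i+1 \notin I, \\
\Delta_I(f_i(s)F) &= \Delta_I(F) + s\,\Delta_{I \setminus \{i+1\} \cup \{i\}}(F)
&& \text{if } i \notin I,\ i+1 \in I,
\end{aligned}
\end{equation}
and the other coordinates do not change.  In particular, elementary
matrices preserve $\Fl_{\geq 0}$.

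Let $F_0$ be the standard flag, in which $V_k$ is spanned by the first
$k$ coordinate vectors.  A flag is {\it cylindric} if it equals $AF_0$
for an invertible path matrix $A$.  Cylindric flags lie in
$\Fl_{\geq 0}$.

\subsection{Removing whirls}
Whirls are needed to generate path matrices, but they are not needed to
generate cylindric flags.  The reason is the following exchange
relation.  Its case $g = e_j(s)$ is a form of \cite[Lemma 6.7]{LP}; we
include the short computation for both cases.

\begin{lemma}\label{L:exchange}
If $M$ is a whirl and $g$ is elementary, then $Mg = g'M'$ for an
elementary matrix $g'$ and a whirl $M'$.
\end{lemma}

\begin{proof}
Let $M$ have parameters $u_i, v_i$.  We have
$Me_j(s) = e_{j-1}(s')M'$, where
$$
s' = \frac{sv_{j-1}}{v_j + su_j}, \qquad v'_j = v_j + su_j, \qquad
v'_{j-1} = \frac{v_{j-1}v_j}{v_j + su_j},
$$
and $Mf_j(s) = f_j(s')M'$, where
$$
s' = \frac{su_{j+1}}{u_j + sv_j}, \qquad u'_j = u_j + sv_j, \qquad
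u'_{j+1} = \frac{u_ju_{j+1}}{u_j + sv_j}.
$$
In each case the remaining parameters of $M'$ are those of $M$.
Indeed, the column operation creates one entry outside the two
diagonals of $M$, and this entry is cleared by subtracting $s'$ times
row $j$.
\end{proof}

\begin{proposition}\label{P:words}
Every cylindric flag has the form $g_1 \cdots g_r Z^m F_0$, where the
$g_i$ are elementary and $m \in \Z$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of flags of this form.  It contains $F_0$.
By Theorem \ref{T:factor}, it suffices to show that $\mathcal C$ is
stable under each invertible generator listed there.  This is clear for
elementary matrices.  It holds for positive diagonal matrices and for
$Z^{\pm 1}$, because they conjugate elementary matrices to elementary
matrices and permute the flags $Z^mF_0$.

Let $M$ be an invertible whirl.  Conjugation by $Z$ preserves whirls,
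so Lemma \ref{L:exchange} gives
$$
M g_1 \cdots g_r Z^m F_0 = g'_1 \cdots g'_r Z^m M' F_0
$$
for an invertible whirl $M'$.  The flag $M'F_0$ does not depend on the
last column of $M'$.  We may therefore replace the parameter $v'_{n-1}$
by zero, and then $M'F_0 \in \mathcal C$ by \eqref{E:degenerate}.  The
cases already treated finish the proof.
\end{proof}

\subsection{Blocked flags}
We say that $F \in \Fl_{\geq 0}$ is {\it blocked} if for every
$i \in \Z/n\Z$ there are sets $I$ and $J$ of odd size such that
\begin{enumerate}
\item $i \in I$, $i+1 \notin I$, and
$\Delta_I(F) = 0 < \Delta_{I \setminus \{i\} \cup \{i+1\}}(F)$;
\item $i \notin J$, $i+1 \in J$, and
$\Delta_J(F) = 0 < \Delta_{J \setminus \{i+1\} \cup \{i\}}(F)$.
\end{enumerate}
By \eqref{E:action}, this says that none of the $2n$ elementary flows
can be run backwards from $F$ inside $\Fl_{\geq 0}$.

\begin{proposition}\label{P:blocked}
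A blocked flag has a neighborhood in $\Fl$ which contains no cylindric
flag.
\end{proposition}

\begin{proof}
Let $F$ be blocked.  Near $F$ define
$$
\Phi = \sum_{I \,:\, \Delta_I(F) = 0} \Delta_I,
$$
where $I$ runs over sets of odd size less than $n$.  Then $\Phi(F)=0$,
and $\Phi \geq 0$ on $\Fl_{\geq 0}$.  The one-parameter groups $e_i(s)$
and $f_i(s)$ define $2n$ vector fields on $\Fl$.  By \eqref{E:action},
the derivative of $\Phi$ at $F$ along each of them is strictly
positive.  The normalization \eqref{E:normalize} does not affect this
derivative, since every term of $\Phi$ vanishes at $F$.  Each flag
$Z^mF_0$ is fixed by one of the flows, as $F_0$ is fixed by $e_1(s)$.
So $F$ is none of these flags.

Fix a Riemannian metric on $\Fl$, and let $L$ bound the lengths of the
$2n$ vector fields.  Choose $\rho, \eta > 0$ so that the closed ball
$\mathcal B$ of radius $2\rho$ about $F$ contains no flag $Z^mF_0$, and
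so that all $2n$ derivatives of $\Phi$ are at least $\eta$ throughout
$\mathcal B$.

Let $F'$ be a cylindric flag at distance less than $\rho$ from $F$.  By
Proposition \ref{P:words}, it is the endpoint of a path in
$\Fl_{\geq 0}$ which starts at some $Z^mF_0$ and follows finitely many
of the flows in succession, each in the forward direction.  The path
starts outside $\mathcal B$.  Its final stay in $\mathcal B$ therefore
lasts for a time at least $\rho/L$.  At the start of this stay
$\Phi \geq 0$, and during it $\Phi$ grows at rate at least $\eta$.
Hence $\Phi(F') \geq \eta\rho/L$.  The flags at distance less than
$\rho$ from $F$ with $\Phi < \eta\rho/L$ form the required
neighborhood.
\end{proof}

\section{Construction of a blocked flag}\label{sec:construction}

We build the flag one dimension at a time.  Each step uses a linear
order on the coordinates, that is, a place where the circle is cut.
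Whenever the current dimension is odd we are free to move the cut.  In
this way vanishing Pl\"ucker coordinates can be placed all the way
around the circle.

\subsection{Two ways to add a dimension}

\begin{lemma}\label{L:up}
Let $V \subset \R^n$ be a nonnegative subspace of dimension $k < n$.
Suppose that $\Delta_I(V) > 0$ whenever $n \notin I$.  Then $V$ lies in
a positive subspace of dimension $k+1$.
\end{lemma}

\begin{proof}
Append the column with entries $R, R^2, \ldots, R^n$ to a matrix for
$V$.  For $|J| = k+1$ and $j = \max J$, the minor in rows $J$ is a
polynomial in $R$ with leading term
$\Delta_{J \setminus \{j\}}(V)\,R^{j}$.  The coefficient is positive,
since $n \notin J \setminus \{j\}$.  Now take $R$ large.
\end{proof}

The next lemma is proved by the induction used for Fekete's criterion
\cite{FP}.

\begin{lemma}\label{L:zeroes}
Let $2 \leq k < n$, and let $U \subset \R^n$ be a positive subspace of
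dimension $k-1$.  Let $P \subset [n-k+1]$ contain no two consecutive
integers.  Then $U$ lies in a nonnegative subspace $V$ of dimension $k$
such that $\Delta_I(V) = 0$ if and only if $I = \{a,\ldots,a+k-1\}$ for
some $a \in P$.
\end{lemma}

\begin{proof}
Append a column $y$ to a matrix for $U$ with positive maximal minors,
and write $D_I$ for the maximal minors of the result.  For
$I = \{a,\ldots,a+k-1\}$, the minor $D_I$ is a linear form in
$y_a,\ldots,y_{a+k-1}$, in which $y_{a+k-1}$ has a nonzero coefficient.
Choosing the coordinates of $y$ in order, we can arrange that this
minor is $0$ for $a \in P$ and is $1$ for the other $a \in [n-k+1]$.

We show by induction on $\max I - \min I$ that $D_I > 0$ whenever $I$
is not an interval of $[n]$.  Put $p = \min I$, $r = \max I$ and
$K = I \setminus \{p,r\}$, and pick $q \notin I$ with $p < q < r$.  The
three-term Pl\"ucker relation reads
$$
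\Delta_{K \cup \{q\}}(U)\, D_I =
\Delta_{K \cup \{p\}}(U)\, D_{K \cup \{q,r\}} +
\Delta_{K \cup \{r\}}(U)\, D_{K \cup \{p,q\}}.
$$
By induction both terms on the right are nonnegative.  If both
vanished, then $K \cup \{p,q\}$ and $K \cup \{q,r\}$ would be intervals
beginning in $P$.  They share $k-1$ elements, so their first elements
would be consecutive, contrary to our assumption.  Thus $D_I > 0$, and
we may take $V = U + \R y$.
\end{proof}

\subsection{Moving the cut}
A {\it cyclic interval} is a proper subset
$\{a,a+1,\ldots,b\}$ of $\Z/n\Z$.  We say that it {\it starts} at $a$
and {\it ends} at $b$.

\begin{lemma}\label{L:step}
Let $c \geq 3$, let $k$ be odd with $2c-1 \leq k \leq n-2c+2$, and let
$a \in \Z/n\Z$.  Every positive subspace $U$ of dimension $k-2$ extends
to a chain $U \subset V \subset W$, with $\dim V = k$ and
$\dim W = k+2$, such that
\begin{enumerate}
\item $V$ is nonnegative, and $\Delta_I(V) = 0$ if and only if $I$ is a
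cyclic interval starting at one of $a, a+2, \ldots, a+2c-2$;
\item $W$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The three dimensions are odd, so the statement is invariant under
cyclic shifts and we may assume that $a = 1$.  By Lemma \ref{L:up}, $U$
lies in a positive subspace of dimension $k-1$.  Apply Lemma
\ref{L:zeroes} to this subspace with $P = \{1,3,\ldots,2c-1\}$, which
is allowed because $2c-1 \leq n-k+1$.  This gives a subspace $V$
satisfying (1).

Since $2c-1 \leq k$, every set $I$ with $\Delta_I(V) = 0$ contains $k$.
Shift the coordinates cyclically so that $k$ becomes $n$.  As $\dim V$
is odd, $V$ stays nonnegative.  Two applications of Lemma \ref{L:up}
now give a positive subspace of dimension $k+2$ containing it.  This
dimension is again odd, so the subspace stays positive when we shift
back.
\end{proof}

\begin{theorem}\label{T:flags}
For $n \geq 133$ there is a blocked flag.  Consequently, the cylindric
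flags are not dense in $\Fl_{\geq 0}$.
\end{theorem}

\begin{proof}
Let $c = \lceil n/6 \rceil$, and put $k_j = 2c-1+4j$ for
$j = 0,1,\ldots,11$.  We have $c \leq (n+5)/6$, so $n \geq 133$ gives
$4c + 41 \leq n$.  Hence every $k_j$ satisfies the hypothesis of Lemma
\ref{L:step}.  The six progressions
$$
\{b, b+2, \ldots, b+2c-2\}, \qquad b \in \{0,\,1,\,2c,\,2c+1,\,4c,\,4c+1\},
$$
cover $\Z/n\Z$.  Call them $P_0,\ldots,P_5$.

Starting from a positive line, use Lemma \ref{L:up} to choose positive
subspaces $V_1 \subset V_3 \subset \cdots \subset V_{k_0-2}$.  Then
apply Lemma \ref{L:step} with $k = k_0,\ldots,k_{11}$ in turn.  This is
possible because each application ends with a positive subspace of
dimension $k_j + 2 = k_{j+1} - 2$.  For $j \leq 5$, choose $a$ so that
the vanishing intervals of $V_{k_j}$ start at the elements of $P_j$.
For $j \geq 6$, choose $a$ so that they end at the elements of
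$P_{j-6}$.  Finally, complete the chain to an odd flag
$F \in \Fl_{\geq 0}$ by Lemma \ref{L:up}.

Let $i \in \Z/n\Z$.  By construction there is a cyclic interval $I$
ending at $i$ with $\Delta_I(F) = 0$.  As $2 \leq |I| \leq n-2$, the
set $I \setminus \{i\} \cup \{i+1\}$ is not a cyclic interval, and so
its Pl\"ucker coordinate is positive.  In the same way there is a
cyclic interval $J$ starting at $i+1$ with
$\Delta_J(F) = 0 < \Delta_{J \setminus \{i+1\} \cup \{i\}}(F)$.  Thus
$F$ is blocked.  The second statement follows from Proposition
\ref{P:blocked}.
\end{proof}

\section{Powers}\label{sec:powers}

We now return from flags to matrices, by choosing a matrix which
contracts all of $\Fl_{\geq 0}$ into a small neighborhood of a blocked
flag.

\begin{theorem}\label{T:powers}
Let $n \geq 133$.  There is a nonempty open set $\Omega$ of invertible
$n \times n$ matrices with positive odd minors, with the following
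property.  If $A \in \Omega$, and $B$ is invertible and cyclically
nonnegative, then $AB$ is not a limit of path matrices.  In particular,
this is true of $A^r$ for every $r \geq 1$.
\end{theorem}

\begin{proof}
Let $F = (V_1 \subset V_3 \subset \cdots)$ be a blocked flag.  By
Proposition \ref{P:blocked} there is a $\delta > 0$ such that no
$F' \in \Fl_{\geq 0}$ with
\begin{equation}\label{E:near}
|\Delta_I(F') - \Delta_I(F)| < \delta \qquad \text{for all } I
\end{equation}
is a limit of cylindric flags.  Let $\Omega$ be the set of invertible
matrices $A$ with positive odd minors such that
\begin{equation}\label{E:Omega}
\left| \frac{\Delta_{I,J}(A)}{\sum_{I'} \Delta_{I',J}(A)}
- \Delta_I(F) \right| < \delta
\end{equation}
for all $I$ and $J$ of the same odd size less than $n$.  This set is
open.

We check that $\Omega$ is nonempty.  Choose an invertible matrix $Q$
with $QF_0 = F$.  By changing the signs of columns $1,3,5,\ldots$ in
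turn, we may assume that $\Delta_{I,[k]}(Q) \geq 0$ for all odd
$k \leq n$.  Let $G = G_q$.  By the Cauchy--Binet formula,
$\Delta_{I,[k]}(GQ) > 0$ for all such $k$.  Fix $q$ so small that the
flag $GF$ satisfies \eqref{E:near}.  For $R > 1$ put
$$
A_R = GQ \cdot \mathrm{diag}(d_1,\ldots,d_n) \cdot G,
\qquad d_j = R^{-\lfloor j/2 \rfloor}.
$$
Write $d_K = \prod_{j \in K} d_j$.  If $k$ is odd, then
$d_K \leq d_{[k]}/R$ for every $k$-element set $K \neq [k]$.  Hence
$$
\frac{\Delta_{I,J}(A_R)}{d_{[k]}}
= \sum_{K} \frac{d_K}{d_{[k]}}\,\Delta_{I,K}(GQ)\,\Delta_{K,J}(G)
\ \longrightarrow\ \Delta_{I,[k]}(GQ)\,\Delta_{[k],J}(G) > 0
$$
as $R \to \infty$.  In particular, the quotient in \eqref{E:Omega}
tends to $\Delta_I(GF)$.  So $A_R \in \Omega$ for large $R$.

Now let $A \in \Omega$, and let $B$ be invertible and cyclically
nonnegative.  For odd $k < n$ we have
$$
\Delta_{I,[k]}(AB) = \sum_J \Delta_{I,J}(A)\,\Delta_{J,[k]}(B),
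$$
where the numbers $\Delta_{J,[k]}(B)$ are nonnegative and not all zero.
The normalized coordinate $\Delta_I(ABF_0)$ is therefore a convex
combination of the quotients in \eqref{E:Omega}.  Thus $ABF_0$
satisfies \eqref{E:near}.  Suppose that $AB$ were the limit of path
matrices $C_m$.  Then $C_m$ would be invertible for large $m$, and the
cylindric flags $C_mF_0$ would converge to $ABF_0$.  This contradicts
the choice of $\delta$.

For the last statement take $B = A^{r-1}$, which is cyclically
nonnegative by the Cauchy--Binet formula.
\end{proof}

\begin{remark}
Consider a system $\dot y = H(\tau)y$ in which $H$ is continuous, the
entries $h_{i,i\pm1}$ are nonnegative for $i \in \Z/n\Z$, and the other
off-diagonal entries vanish.  Systems of this kind are studied in
\cite{BSZM}.  By the product formula for solutions of linear
differential equations, their transition matrices are limits of
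products of elementary matrices and positive diagonal matrices.  So no
positive power of a matrix in $\Omega$ is such a transition matrix.
\end{remark}

\section{Some open problems}\label{sec:prob}

\noindent {\sc From Section \ref{sec:band}.}

\begin{question}
Is every $n \times n$ path matrix realized by a network whose size is
bounded in terms of $n$?  If so, the path matrices of each size form a
semialgebraic set.
\end{question}

\begin{problem}
Describe the $4 \times 4$ path matrices with positive entries.
\end{problem}

\medskip \noindent {\sc From Section \ref{sec:construction}.}

\begin{problem}
Find the least $n$ for which the cylindric flags are not dense in
$\Fl_{\geq 0}$.
\end{problem}

\medskip \noindent {\sc From Section \ref{sec:powers}.}
The matrices of Theorem \ref{T:minimal} can be added to the list of
generators in Theorem \ref{T:factor}.  Our argument does not decide
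whether an enlargement of this kind is enough.

\begin{question}
Is there a constant $w$ such that, for every $n$, each invertible
cyclically nonnegative $n \times n$ matrix is a limit of products of
cyclically nonnegative matrices supported on at most $w$ consecutive
cyclic diagonals?
\end{question}

\begin{thebibliography}{BSZM}

\bibitem[ASW]{ASW} M.~Aissen, I.~J.~Schoenberg, and A.~M.~Whitney,
On the generating functions of totally positive sequences I,
{\it J. Analyse Math.} {\bf 2} (1952), 93--103.

\bibitem[An]{An} R.~Angarone,
Cylindrical networks and total nonnegativity, arXiv:2312.09385.

\bibitem[BSZM]{BSZM} T.~Ben-Avraham, G.~Sharon, Y.~Zarai, and M.~Margaliot,
Dynamical systems with a cyclic sign variation diminishing property,
arXiv:1807.02779.

\bibitem[BK]{BK} A.~M.~Bloch and S.~N.~Karp,
On two notions of total positivity for partial flag varieties,
{\it Adv. Math.} {\bf 414} (2023), 108855.

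\bibitem[Br]{Br} F.~Brenti,
Combinatorics and total positivity,
{\it J. Combin. Theory Ser. A} {\bf 71} (1995), 175--218.

\bibitem[FP]{FP} M.~Fekete and G.~P\'olya,
\"Uber ein Problem von Laguerre,
{\it Rend. Circ. Mat. Palermo} {\bf 34} (1912), 89--120.

\bibitem[GSV]{GSV} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein,
Poisson geometry of directed networks in an annulus,
{\it J. Eur. Math. Soc.} {\bf 14} (2012), 541--570.

\bibitem[K]{K} S.~Karlin,
{\it Total positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy,
Total positivity in loop groups I: whirls and curls,
{\it Adv. Math.} {\bf 230} (2012), 1222--1271.
Statements are numbered as in the arXiv version.

\bibitem[Li]{Li} B.~Lindstr\"om,
On the vector representations of induced matroids,
{\it Bull. London Math. Soc.} {\bf 5} (1973), 85--90.

\bibitem[Lo]{Lo} C.~Loewner,
On totally positive matrices,
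{\it Math. Z.} {\bf 63} (1955), 338--340.

\bibitem[MSW]{MSW} J.~C.~Mairhuber, I.~J.~Schoenberg, and R.~E.~Williamson,
On variation diminishing transformations on the circle,
{\it Rend. Circ. Mat. Palermo (2)} {\bf 8} (1959), 241--270.

\bibitem[Po]{Po} A.~Postnikov,
Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem[Sch]{Sch} I.~J.~Schoenberg,
On the zeros of the generating functions of multiply positive sequences
and functions, {\it Ann. of Math. (2)} {\bf 62} (1955), 447--471.

\bibitem[SW]{SW} I.~J.~Schoenberg and A.~Whitney,
A theorem on polygons in $n$ dimensions with applications to
variation-diminishing and cyclic variation-diminishing linear
transformations, {\it Compositio Math.} {\bf 9} (1951), 141--160.

\bibitem[W]{W} D.~Whiting,
Boundary measurements of positive networks on a cylinder of maximal
rank 2 and 3, arXiv:2503.19275.

\bibitem[Wh]{Wh} A.~M.~Whitney,
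A reduction theorem for totally positive matrices,
{\it J. Analyse Math.} {\bf 2} (1952), 88--92.

\end{thebibliography}

\end{document}
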